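\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oR}{\overline{\R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OC}{\Omega_{C}}

\begin{document}
\title{On the cluster theorems for open and closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How hard is it to decide whether a closed set, given only by its characteristic function, is empty? Working in Kleene's higher-order computability theory, Normann and Sanders show that this problem is equivalent to some thirty operations from analysis, such as coding open sets, maximising semi-continuous functions, and witnessing the theorems of Urysohn and Tietze. We give a short and self-contained proof of their two cluster theorems, based on one lemma for each direction. The first lemma computes a countable dense part of the graph of a semi-continuous function, after which the operations are given by explicit formulas. The second obtains the reversals by checking whether countably many outputs agree on the rationals.
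\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and overview}\label{intro}
First of all, let $\OC$ be the partial functional which takes (the characteristic function of) a closed set $X\subset 2^{\N}$ and returns $0$ if $X=\emptyset$ and $1$ otherwise. The main results of Normann and Sanders in \cite{NS} are two \emph{cluster theorems}. They list thirty-three operations, each of which has the same computational strength as $\OC$ in the presence of Kleene's quantifier $\exists^{2}$. We reprove both theorems, for all operations and in both directions. They are stated as Theorems \ref{first} and \ref{second}; Remark \ref{reading} records a misprint and an implicit convention in the original statement.

\smallskip

Secondly, the proof in \cite{NS} is a network of reductions between the operations, with a number of outside results as input. The latter include the analysis of the Urysohn lemma in \cite{NSopen}, the coding of continuous functions and the computation of suprema of Baire~1 and quasi-continuous functions in \cite{NSbig}, the second-order supremum and Tietze theorems from \cite{Sim}, a conversion of codes from \cite{FSY}, and Lebesgue's criterion for Riemann integrability. The later cluster theorem for ambivalent sets in \cite{NSamb} is organised in the same way. We need none of these results, as the following two observations suffice.
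\begin{itemize}
\item \emph{Sampling} (Lemma \ref{sample}). For upper semi-continuous $f$, the functional $\OC$ finds countably many points that are dense in the \emph{graph} of $f$. Suprema, variation, continuity, and integrability thereby become arithmetical.
\item \emph{Comparing} (Lemma \ref{compare}). Build countably many inputs from copies of a closed set $X$. If $X$ is empty, these inputs are identical, and hence so are the outputs. Thus, a reversal only requires that no single output fits all these inputs when $X\neq\emptyset$.
\end{itemize}
Beyond these, we only use facts from a first course in real analysis.

\smallskip

Finally, several ingredients are borrowed. A countable dense part of a graph is the notion behind Doob's separable processes (\cite{Doob}). Dense sequences in closed sets are a familiar tool in Reverse Mathematics, used for instance in \cite{San} in connection with the Tietze theorem. The envelopes \eqref{env} are classical (see \cite{Hau}), and \eqref{tong} is Tong's construction (\cite{Tong}). From \cite{NS} we retain the elementary Lemma~\ref{select}, the passage from $X$ to $X\times 2^{\N}$, and the way $\Phi_{16}$, $\Phi_{18}$, $\Phi_{19}$, $\Phi_{23}$, $\Phi_{24}$, and $\Phi_{28}$ are obtained from suprema, distances, and monotone approximations. The closest precursor of Lemma \ref{compare} is also in \cite{NS}, where the reversal for Lebesgue numbers compares two outputs. Our contribution is to show that sampling and comparing can carry the entire proof.

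\subsection{Preliminaries and definitions}
\subsubsection{Computability}
Our notion of computation is Kleene's S1-S9 (\cite{Kle,LN}), extended to partial functionals as in \cite[\S5]{NS}. In particular, to compute a partial functional means to compute an extension of it. We only apply functionals to arguments in their domain, so no finer details of this framework play a role.

\smallskip

The functional $\exists^{2}$ decides for $g\in\N^{\N}$ whether $(\exists n)(g(n)=0)$, and is \emph{always available} below. With it, one decides arithmetical conditions on the given objects, compares reals, searches through $\N$, and computes suprema, infima, and limits of sequences in $\oR=[-\infty,+\infty]$. A countable set is given as $\{x_{i}:i\in N\}$ for a sequence $(x_{i})_{i\in\N}$ and a set $N\subset\N$. Quantifiers over such a set are number quantifiers.

\begin{defi}
A specification \emph{belongs to the $\OC$-cluster} if both of the following hold.
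\begin{itemize}
\item (Upper bound) $\OC+\exists^{2}$ computes some functional that meets it.
\item (Reversal) $\Phi+\exists^{2}$ computes $\OC$ for every functional $\Phi$ that meets it.
\end{itemize}
\end{defi}

\subsubsection{Some definitions}
We put $I=[0,1]$, and `open in $I$' refers to the relative topology. A set $A$ is given by its characteristic function $\one_{A}$ and nothing else. Monotonicity is meant in the weak sense, and $\sup\emptyset=-\infty$.
\begin{itemize}
\item For closed $C\subset I$, a function $f:C\to\oR$ is \emph{usco} (upper semi-continuous) if all sets $\{x\in C:f(x)\geq r\}$ are closed, and \emph{lsco} if $-f$ is usco.
\item A function $f:I\to\R$ is \emph{quasi-continuous} if for all $x\in I$ and $\eps>0$, every neighbourhood of $x$ contains a non-empty open set on which $|f-f(x)|<\eps$.
\item A \emph{Baire 1 representation} of $f$ is a sequence of continuous functions that converges to $f$ pointwise.
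\item The \emph{optimal code} of a closed set consists of all basic open sets (rational intervals or cylinders) that miss it.
\item An \emph{RM-code} of an usco $f:I\to\R$ enumerates pairs $(U,r)$ of a rational open interval and a rational, such that $f(x)$ is the infimum of those $r$ that are paired with some $U\ni x$. The \emph{honest} code consists of all $(U,r)$ with $f\leq r$ on $U\cap I$. See \cite[\S4-5]{FSY}, where the dual lsco case is treated.
\item A point $x\in I$ is \emph{$\eps$-critical} for $f:I\to\R$ if no $y\neq x$ in $I$ satisfies $\eps|x-y|\leq f(x)-f(y)$.
\item A \emph{Lebesgue number} of a covering of $I$ is a real $\delta>0$ such that each subset of $I$ of diameter less than $\delta$ lies in a member of the covering.
\end{itemize}

\section{The $\OC$-cluster via two lemmas}
\subsection{The cluster theorems}
We state the two theorems with the numbering of functionals from \cite{NS}. The upper bounds are proved in Section \ref{upper} and the reversals in Section~\ref{lower}. Throughout, $C,C_{0},C_{1},\dots$ are closed subsets of $I$, and functions map $I$ to $\R$ unless we say otherwise.

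\begin{thm}[First cluster theorem]\label{first}
Each of the following specifications belongs to the $\OC$-cluster.
\begin{itemize}
\item $\Phi_{0}$: decide whether a compact $X\subset\N^{\N}$ is empty.
\item $\Phi_{1}$: decide whether $C$ is empty.
\item $\Phi_{2}$ and $\Phi_{2,c}$: for open $O\subset I$, find the set of pairs of rationals $p,q$ with $(p,q)\subset O$, respectively $[p,q]\subset O$.
\item $\Phi_{3}$: for usco $f$, find $\sup f$.
\item $\Phi_{4}$: for usco $f$, find a point where $f$ is maximal.
\item $\Phi_{5}$: for closed $X\subset2^{\N}$, find a point of $2^{\N}$ that lies in $X$ if $X\neq\emptyset$.
\item $\Phi_{5,c}$: given $C$ and $k\in\N$, find $k+1$ distinct points of $C$, or return $0$ if $C$ has fewer points.
\item $\Phi_{6}$, in two versions: find the optimal code of a perfect subset of $I$; decide emptiness for subsets of $I$ that are perfect or empty.
\item $\Phi_{7}$: find the optimal code of a closed $X\subset2^{\N}$.
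\end{itemize}
\end{thm}

\begin{thm}[Second cluster theorem]\label{second}
Each of the following specifications belongs to the $\OC$-cluster.
\begin{itemize}
\item $\Phi_{8}$: find $\sup C$.
\item $\Phi_{9}$ and $\Phi_{10}$: find $\sup_{x\in C}f(x)$ for continuous $f:C\to\R$, respectively for usco $f:I\to\R$.
\item $\Phi_{11}$ \textup{(Urysohn)}: for disjoint $C_{0},C_{1}$, find a continuous $f$ with $f^{-1}(0)=C_{0}$ and $f^{-1}(1)=C_{1}$.
\item $\Phi_{11,w}$, in two versions: the same, but $f$ need only be quasi-continuous, or need only be Baire 1 \textup{(}with a representation\textup{)}.
\item $\Phi_{12}$ \textup{(Tietze)}: extend a continuous $f:C\to\R$ continuously to $I$.
\item $\Phi_{13}$ \textup{(Tietze-Hausdorff)}: for lsco $f$ that is continuous on $C$, find continuous functions that increase pointwise to $f$ and all equal $f$ on $C$.
\item $\Phi_{14}$: decide whether an usco $f$ is continuous.
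\item $\Phi_{15}$: decide whether an usco $f$ has bounded variation, and if so find the total variation $V_{0}^{1}(f)$.
\item $\Phi_{16}$ and $\Phi_{17}$: for usco $f$, find a sequence of continuous functions that decreases pointwise to $f$, respectively has infimum $f$.
\item $\Phi_{18}$ and $\Phi_{19}$ \textup{(Ekeland)}: for lsco $f$, find a point that is $\eps$-critical for a given $\eps>0$, respectively for all $\eps>0$.
\item $\Phi_{20}$: for usco $f$, find an RM-code, which may be required to be honest.
\item $\Phi_{21}$ \textup{(Hahn-Kat\v{e}tov-Tong)}: for usco $f$ and lsco $g$ with $f\leq g$, find a continuous $h$ with $f\leq h\leq g$.
\item $\Phi_{22}$: given $(C_{n})_{n\in\N}$, find a Baire 1 function $f$, with a representation, such that $\{x:f(x)\neq0\}=\bigcup_{n}C_{n}$.
\item $\Phi_{23}$: given $C$, find an increasing and continuously differentiable $f:\R\to\R$ with $C=\{x\in I:f'(x)=0\}$.
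\item $\Phi_{24}$: for usco $f$, find the least decreasing function $f_{\odot}\geq f$.
\item $\Phi_{25}$ and $\Phi_{26}$: for usco $f:I\to\oR$, decide whether $f$ is bounded above by a natural number, respectively Riemann integrable.
\item $\Phi_{27}$: decide whether $C$ is an interval.
\item $\Phi_{28}$ \textup{(Finkelstein)}: for lsco $f\geq0$, find a continuous $h:I\times\R\to[0,+\infty)$ with $f(x)=\int_{-\infty}^{+\infty}h(x,y)\,dy$ for all $x\in I$.
\item $\Phi_{29}$: find a Lebesgue number of an open covering $(O_{n})_{n\in\N}$ of $I$.
\end{itemize}
\end{thm}

\begin{rem}[On the statements]\label{reading}
As printed in \cite{NS}, $\Phi_{14}$ asks whether the set of \emph{continuity} points is empty, which never happens for usco functions. The set of discontinuity points is meant, as the introduction and the proof there show. Likewise, the Baire 1 version of $\Phi_{11,w}$ must include a representation, as its proof there presupposes. Otherwise, the function that is $0$ on $C_{0}$, $1$ on $C_{1}$, and $\frac12$ elsewhere would do. Read literally, both items would be computable in $\exists^{2}$, whereas $\OC$ is not (\cite[\S1.1]{NS}).
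\end{rem}

\subsection{Upper bounds by sampling}\label{upper}
In this section, we compute all of the above from $\OC+\exists^{2}$. First of all, we select points from closed sets by bisection.

\begin{lemma}\label{select}
The combination $\OC+\exists^{2}$ computes $\Phi_{0}$, $\Phi_{1}$, $\Phi_{5}$, and $\Phi_{7}$, as well as a point of any non-empty closed $C\subset I$.
\end{lemma}
\begin{proof}
For closed $X\subset2^{\N}$, the functional $\OC$ tells us which cylinders meet $X$, giving $\Phi_{7}$. Define $\alpha\in2^{\N}$ recursively by putting $\alpha(n)=0$ if and only if the cylinder of $\langle\alpha(0),\dots,\alpha(n-1),0\rangle$ meets $X$. If $X\neq\emptyset$, then all cylinders around $\alpha$ meet $X$, so $\alpha\in X$. This gives $\Phi_{5}$.

For closed $C\subset I$, apply $\OC$ and $\Phi_{5}$ to the preimage of $C$ under the continuous surjection $\alpha\mapsto\sum_{n}\alpha(n)2^{-n-1}$. For compact $X\subset\N^{\N}$, apply $\OC$ to the image of $X$ under the continuous injection $g\mapsto0^{g(0)}1\,0^{g(1)}1\cdots$. This image is closed, and $\alpha$ belongs to it exactly if $\alpha$ has infinitely many ones and the decoded $g$ is in $X$.
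\end{proof}

Secondly, we come to the central notion. A \emph{sample} of $f:C\to\oR$ is a countable set $D$ with $C\cap\Q\subset D\subset C$ such that $\{(x,f(x)):x\in D\}$ is dense in the graph of $f$. A sample of the set $C$ is a sample of the zero function on $C$.

\begin{lemma}[Sampling]\label{sample}
The combination $\OC+\exists^{2}$ computes a sample from a closed $C\subset I$ and an usco $f:C\to\oR$.
\end{lemma}
\begin{proof}
For rationals $p\leq q$ and $r\in\Q\cup\{-\infty\}$, use Lemma \ref{select} to test the closed set
\[
E_{p,q,r}:=\{x\in C\cap[p,q]:f(x)\geq r\}
\]
and to select a point from it if it is non-empty. Let $D$ consist of the selected points. Taking $p=q$ and $r=-\infty$ shows that $C\cap\Q\subset D$.

For $x\in C$, take $p_{k}\leq x\leq q_{k}$ and $r_{k}\leq f(x)$ with $q_{k}-p_{k}\to0$ and $r_{k}\to f(x)$. Then $E_{p_{k},q_{k},r_{k}}$ contains $x$, and the points $x_{k}$ selected from these sets converge to $x$. We have $\liminf_{k}f(x_{k})\geq f(x)$ since $f(x_{k})\geq r_{k}$, and $\limsup_{k}f(x_{k})\leq f(x)$ since $f$ is usco. Hence $f(x_{k})\to f(x)$.
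\end{proof}

By density, a sample $D$ of $f$ has the following property.
\begin{itemize}
\item[$(*)$] If an open condition on $(x_{1},f(x_{1}),\dots,x_{m},f(x_{m}))$ holds for some points $x_{1},\dots,x_{m}$ of $C$, then it holds for some points of $D$.
\end{itemize}
In particular, $f$ has the same supremum and infimum on $C\cap U$ as on $D\cap U$ for open $U$. As $C\cap\Q\subset D$, the same holds for closed rational intervals $U$.

\begin{proof}[Proof of the upper bounds in Theorems \ref{first} and \ref{second}]
First of all, let $D$ be a sample of the set $C$.
\begin{itemize}
\item A rational interval, open or closed, meets $C$ exactly if it meets $D$. This gives both versions of $\Phi_{6}$ and, for $C=I\setminus O$, also $\Phi_{2}$ and $\Phi_{2,c}$.
\item We have $\sup C=\sup D$, and $C$ has $k+1$ distinct points exactly if $D$ does. This gives $\Phi_{8}$ and, by a search, $\Phi_{5,c}$.
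\item A non-empty $C$ is an interval exactly if it contains all rationals between $\inf D$ and $\sup D$. This gives $\Phi_{27}$.
\end{itemize}
Moreover, $d_{C}(x):=\inf(\{1\}\cup\{|x-y|:y\in D\})$ is a $1$-Lipschitz function on $\R$ with zero set $C$.
\begin{itemize}
\item For $\Phi_{11}$ and $\Phi_{11,w}$, take $d_{C_{0}}/(d_{C_{0}}+d_{C_{1}})$.
\item For $\Phi_{23}$, take $x\mapsto\int_{0}^{x}d_{C}(t)\,dt$, computed as a limit of Riemann sums.
\item For $\Phi_{29}$, note that $F:=\sup_{n}d_{I\setminus O_{n}}$ is $1$-Lipschitz and positive on $I$, so that $\delta:=\inf_{I\cap\Q}F=\min_{I}F>0$. If $x\in S\subset I$ and $\operatorname{diam}S<\delta$, then $d_{I\setminus O_{n}}(x)>\operatorname{diam}S$ for some $n$, whence $S\subset O_{n}$.
\end{itemize}

Secondly, let $D$ be a sample of the usco function $f$, restricted to $C$ in the case of $\Phi_{9}$ and $\Phi_{10}$. We apply $(*)$.
\begin{itemize}
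\item We have $\sup f=\sup_{D}f$, which gives $\Phi_{3}$, $\Phi_{9}$, $\Phi_{10}$, and $\Phi_{25}$.
\item For $\Phi_{4}$, select a point from $\{x:f(x)\geq\sup f\}$, which is closed and non-empty by compactness. Changing signs, we find a minimum point of any lsco function. Such a point is $\eps$-critical for all $\eps>0$, giving $\Phi_{18}$ and $\Phi_{19}$.
\item For $\Phi_{20}$, the honest code consists of the pairs $(U,r)$ with $\sup_{D\cap U}f\leq r$.
\item For $\Phi_{24}$, we have $f_{\odot}(x)=\sup_{[x,1]}f=\max\big(f(x),\sup_{D\cap(x,1]}f\big)$.
\item For $\Phi_{15}$, the variation $V_{0}^{1}(f)\in[0,+\infty]$ is the supremum of the sums $\sum_{i<m}|f(x_{i+1})-f(x_{i})|$ over all $m$ and all $x_{0}<\dots<x_{m}$ in $D$.
\item For $\Phi_{14}$, the function $f$ is continuous, i.e.\ uniformly continuous, exactly if
\[
(\forall k)(\exists m)(\forall x,y\in D)\big(|x-y|<2^{-m}\to|f(x)-f(y)|\leq2^{-k}\big).
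\]
\item For $\Phi_{26}$, the function $f$ is Riemann integrable exactly if it is bounded and its upper and lower Darboux sums for the partition of $I$ into $n$ equal parts have the same limit. All suprema and infima involved may be taken over $D$.
\end{itemize}

Thirdly, let $C\neq\emptyset$, let $f:C\to\R$ be usco with sample $D$, and put $f=-\infty$ on $I\setminus C$. By $(*)$, we can compute the envelopes
\begin{equation}\label{env}
f_{n}(x):=\sup_{y\in C}\big(f(y)-n|x-y|\big)=\sup_{y\in D}\big(f(y)-n|x-y|\big)\qquad(x\in I).
\end{equation}
They are finite and $n$-Lipschitz, and $f\leq f_{n+1}\leq f_{n}$. If $f(x)<r$, then $f<r$ within some distance $\eta>0$ of $x$, so $f_{n}(x)\leq\max(r,\sup f-n\eta)=r$ for large $n$. Thus $f_{n}\downarrow f$ on $I$. Dually, for lsco $g:I\to\R$ we compute continuous $g_{n}\uparrow g$ with $g_{0}=\inf g$.
\begin{itemize}
\item The case $C=I$ gives $\Phi_{16}$ and $\Phi_{17}$.
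\item For $\Phi_{22}$, apply $\Phi_{16}$ to $\sum_{n}2^{-n}\one_{C_{n}}$, which is usco because it is a uniform limit of usco functions.
\item For $\Phi_{28}$ with input $g\geq0$, put $g_{-1}:=0$ and $\tau(t):=\max(0,6t(1-t))$, and take $h(x,y):=\sum_{n\geq0}(g_{n}(x)-g_{n-1}(x))\,\tau(y-n)$. This sum is locally finite with non-negative terms. Since $\int\tau=1$, its integral over $y$ telescopes to $g(x)$.
\end{itemize}

Finally, let $f$ and $g$ be as in the previous step, with $f\leq g$, and define
\begin{equation}\label{tong}
h_{n}:=\max_{k\leq n}\min(f_{k},g_{k}),\qquad h:=\sup_{n}h_{n}.
\end{equation}
Clearly $h\leq g$, while $h\geq\lim_{k}\min(f_{k},g_{k})=f$. The function $h$ is real-valued as $h_{0}\leq h\leq g$, and lsco as a supremum of continuous functions. Since $f_{k}\leq f_{n}$ for $k\geq n$, we also have
\[
h\leq\max(h_{n},f_{n})\leq\max(h,f_{n})\downarrow\max(h,f)=h.
\]
So $h$ is an infimum of continuous functions too, and is therefore continuous.
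\begin{itemize}
\item The case $C=I$ gives $\Phi_{21}$.
\item For $\Phi_{13}$ with input $g$, take $f:=g|_{C}$ and output $(\max(h,g_{n}))_{n\in\N}$. If $C=\emptyset$, output $(g_{n})_{n\in\N}$.
\item For $\Phi_{12}$, let $g$ be $f$ on $C$ and $\sup_{C}f$ elsewhere. Then $g$ is lsco and $h$ extends $f$. If $C=\emptyset$, output $0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Reversals by comparing}\label{lower}
In this section, we compute $\OC$ from $\exists^{2}$ and any functional that meets one of the specifications.

\smallskip

First of all, we place copies of a closed set $X\subset2^{\N}$ everywhere in $(\frac12,1)$. For $J=[p,q]$ with rationals $\frac12<p<q<1$, define
\[\textstyle
X_{J}:=\big\{p+(q-p)\sum_{n}\alpha(n)3^{-n-1}:\alpha\in2^{\N}\text{ and }\lambda n.\alpha(2n)\in X\big\}\subset J.
\]
This set is homeomorphic to $X\times2^{\N}$, so it is empty if $X$ is empty and perfect otherwise. Membership of $x$ in $X_{J}$ is decided by inspecting the ternary digits of $\frac{x-p}{q-p}$ with $\exists^{2}$ and then consulting $X$. The \emph{test pairs} of $X$ are $(\emptyset,\emptyset)$ and all pairs $(X_{J},X_{J'})$ with $J\cap J'=\emptyset$.

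\smallskip

Secondly, we attach to each output a countable object, its \emph{trace}. Numbers, reals, finite tuples of these, and codes are their own traces. The trace of a function is its restriction to rational arguments, and the trace of a sequence is the sequence of traces. For a Baire 1 function we take the trace of its representation. Equality of traces is arithmetical. Moreover, continuous functions, sequences of these, and represented Baire 1 functions are determined by their traces.

\begin{lemma}[Comparing]\label{compare}
Let $T$ be a procedure, computable in $\exists^{2}$, that turns the characteristic functions of any test pair $(A,B)$ into an input $T(A,B)$ for $\Phi$. Suppose that for each non-empty closed $X\subset2^{\N}$, the outputs $\Phi(T(A,B))$ for the test pairs of $X$ do not all have the same trace. Then $\Phi+\exists^{2}$ computes $\OC$.
\end{lemma}
\begin{proof}
If $X=\emptyset$, then $\one_{A}$ and $\one_{B}$ are identically zero for each test pair. All inputs $T(A,B)$ are then one and the same object, so all traces agree. Hence, $X\neq\emptyset$ if and only if two test pairs yield different traces. As the test pairs are indexed by rationals, $\Phi+\exists^{2}$ decides this.
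\end{proof}

\begin{proof}[Proof of the reversals in Theorems \ref{first} and \ref{second}]
For closed $X\subset2^{\N}$, the value $\OC(X)$ is read off from $\Phi_{0}(X)$ or $\Phi_{7}(X)$, or by testing whether $\Phi_{5}(X)\in X$. For all other functionals, we give $T$ and check the hypothesis of Lemma \ref{compare}. Thus, assume $X\neq\emptyset$, and let $(A,B)$ range over its test pairs. Note that $\one_{A}$ is usco, $1-\one_{A}$ is lsco, and $P:=[0,\frac12]\cup A$ is perfect.

\smallskip

First of all, in each row of the following table, the stated outcome occurs if and only if $A=\emptyset$. Since both $A=\emptyset$ and $A\neq\emptyset$ occur, the traces are not all equal.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
functional & input & outcome\\\hline
$\Phi_{1}$, $\Phi_{6}$ (decision) & $A$ & `empty'\\
$\Phi_{8}$, $\Phi_{9}$, $\Phi_{10}$ & $P$, with $f(x)=x$ & the supremum is $\frac12$\\
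$\Phi_{27}$ & $P$ & `interval'\\
$\Phi_{3}$, $\Phi_{15}$ & $\one_{A}$ & the supremum, resp.\ variation, is $0$\\
$\Phi_{14}$ & $\one_{A}$ & `continuous'\\
$\Phi_{24}$ & $\one_{A}$ & $f_{\odot}(0)=0$\\
$\Phi_{25}$, $\Phi_{26}$ & $+\infty$ on $A$, else $0$ & `bounded', resp.\ `integrable'
\end{tabular}
\end{center}

\smallskip

Secondly, for the following functionals and inputs, the trace determines the output, and the output determines $A$. Again, the traces are not all equal.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l@{\qquad\qquad}l|l}
functional & input & functional & input\\\hline
$\Phi_{2}$, $\Phi_{2,c}$ & $(0,1)\setminus A$ & $\Phi_{13}$ & $1-\one_{A}$, with $C=\{0\}$\\
$\Phi_{6}$ (code), $\Phi_{23}$ & $P$ & $\Phi_{22}$ & $(A,A,\dots)$\\
$\Phi_{16}$, $\Phi_{17}$, $\Phi_{20}$ & $\one_{A}$ & $\Phi_{28}$ & $1-\one_{A}$
\end{tabular}
\end{center}

\smallskip

Thirdly, apply $\Phi_{4}$ to $\one_{A}$, apply $\Phi_{5,c}$ to $A$ with $k=0$, and apply $\Phi_{18}$ (with $\eps=1$) and $\Phi_{19}$ to $f=1-\one_{A}$. If $A\neq\emptyset$, each output is a point of $A$. Indeed, for the last two, $x\notin A$ and $y\in A$ give $|x-y|\leq1=f(x)-f(y)$, so $x$ is not $1$-critical. As $A$ and $B$ are disjoint, swapping them changes the output.

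\smallskip

Fourth, apply $\Phi_{11}$ and $\Phi_{11,w}$ to $(A,B)$, apply $\Phi_{12}$ to $\one_{B}$ on the closed set $P\cup B$, and apply $\Phi_{21}$ to $\one_{B}\leq1-\one_{A}$. Each output is a function that is $0$ on $A$ and $1$ on $B$, so swapping non-empty $A$ and $B$ changes the output. It therefore changes the trace, except possibly in the quasi-continuous version of $\Phi_{11,w}$.

For that version, let $g$ be the output for $(\emptyset,\emptyset)$. There is a non-empty open interval $G\subset(\frac12,1)$ on which $|g-g(\frac34)|<\frac14$. Let $h$ be the output for a test pair of non-empty sets $A,B\subset G$. Quasi-continuity of $h$ at a point of $A$ and at a point of $B$ yields rationals $r,s\in G$ with $h(r)<\frac14$ and $h(s)>\frac34$. Since $|g(r)-g(s)|<\frac12$, the traces of $g$ and $h$ differ.

\smallskip

Finally, apply $\Phi_{29}$ to the covering $(I\setminus A,I\setminus B,I\setminus B,\dots)$, and let $\delta$ be the output for $(\emptyset,\emptyset)$. Take a test pair of non-empty sets $A,B$ inside an interval of length less than $\delta$. For $a\in A$ and $b\in B$, no member of the associated covering contains $\{a,b\}$. Hence, the output for this pair is not $\delta$.
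\end{proof}

Regarding $\Phi_{11}$ and $\Phi_{11,w}$, the reversal only uses that the output is $0$ on $C_{0}$ and $1$ on $C_{1}$, so this weaker specification belongs to the $\OC$-cluster as well. Regarding the proof as a whole, the only recursion used is primitive recursion on numbers. Apart from searches through $\N$, none of the reductions needs S9 or a fixed point operator.

\end{document}
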